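**An Aufbau principle for atoms and ions from the radial Schrödinger equation**

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of central potentials is shown to bind the shells in the complete Madelung order, in the order of the positive ions, or in the hydrogenic order, according to the value of a single parameter. The part of the ordering common to these regimes is then proved for general screened Coulomb fields, under a convexity condition with optimal exponent. With a slightly weaker constant, it is proved for the Thomas–Fermi field of every atom and positive ion.

&nbsp;

The rule of Madelung and Klechkovskii [1,2] has been approached in several ways. Group-theoretical models use the chain $SO(4)\supset SO(3)$, its deformations, or larger groups [3–5]. Demkov and Ostrovskii [6] found a potential in which all shells with the same $n+\ell$ become bound together (see also [7]). Semiclassical methods give approximate orderings for the Thomas–Fermi field and other screened fields [8,9]. Rigorous results are fewer. Baumgartner, Grosse and Martin [10] determined the order of the levels of equal $n$. Bjerg, Fournais, Hearnshaw and Solovej [11] proved that the Madelung distribution of angular momenta fails in neutral atoms as $Z\to\infty$.

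This Letter has two purposes. The first is to replace the approximate building principle of Négadi and Kibler [4] by an exact one that comes from a local potential. The second is to prove a counterpart of the theorem of [10] for levels of equal $n+\ell$, without assuming solvability or large $Z$.

The two series to be explained are [4,12]
$$1s<2s<2p<3s<3p<4s<3d<4p<5s<4d<5p<6s<4f<5d<6p<7s<5f<6d\cdots \tag{1}$$
for neutral atoms, and
$$1s<2s<2p<3s<3p<3d<4s<4p<4d<5s<5p<4f<5d<6s<6p<5f<6d<7s\cdots \tag{2}$$
for positive ions. Series (1) is the beginning of the *Madelung order*: increasing $n+\ell$, then increasing $n$. The *hydrogenic order* is increasing $n$, then increasing $\ell$. Both orders put $n\ell$ before a different shell $n'\ell'$ precisely when
$$n\le n',\qquad n+\ell\le n'+\ell' . \tag{3}$$

In [4] the shells are ranked by $n^2+\alpha(q)[\ell]_q[\ell+1]_q$. This gives (2) on an interval of $q$, but gives (1) only approximately. No ranking of the form $n^2+\gamma(\ell)$ can remove the defect. Indeed, $2p<3s$ and $3d<4p$ force $\gamma(2)-\gamma(0)<5+7=12$, whereas $7s<6d$ requires $\gamma(2)-\gamma(0)>13$. The potential of [6], for its part, does not give (2), and its binding thresholds do not separate shells of equal $n+\ell$.

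Our model is, in atomic units,
$$V(r)=-\frac{ZR^2}{r(r+R)^2}+\frac{c}{2(r+R)^2},\qquad c>0. \tag{4}$$
The zero of energy is the Fermi level, so a shell is occupied when it is bound. As in [6], the *filling order* is the order in which the shells become bound as $ZR$ increases, here at fixed $c$.

The limit $c=0$ is the potential of [6]. The limit $c,R\to\infty$ at fixed $c/R^2$ is the Coulomb potential plus a constant. In between, $V$ vanishes at $r_0=2ZR^2/c$, and the net charge inside that radius is $r_0^2V'(r_0)=Z\,[c/(c+2ZR)]^2$. Thus $c$ is a measure of ionization.

For any central potential, put $x=\ln r$ and write the radial wave function as $r^{-1/2}\psi(x)$. The radial equation becomes
$$\psi''=(\kappa^2-W)\psi,\qquad \kappa=\ell+\tfrac12,\qquad W=2r^2(E-V). \tag{5}$$
For real $\kappa>0$, let $\psi_\kappa$ be the solution asymptotic to $e^{\kappa x}$ at $-\infty$, and let $\nu(\kappa)$ be its number of zeros. By Sturm's theorems, $\nu$ is non-increasing, and $\nu(\ell+\frac12)$ is the number of levels of angular momentum $\ell$ strictly below $E$.

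For (4) at $E=0$ we have $W=2ZR\,y(1-y)-cy^2$, where $y=r/(r+R)$. This is a well of Rosen–Morse type [13]. Put
$$\sigma=\sigma_\ell=\sqrt{(\ell+\tfrac12)^2+c},\qquad \psi=y^\kappa(1-y)^\sigma J(y).$$
Then (5) becomes
$$y(1-y)J_{yy}+[2\kappa+1-2(\kappa+\sigma+1)y]J_y+[2ZR+c-(\kappa+\sigma)(\kappa+\sigma+1)]J=0 .$$
When the last bracket equals $j(j+2\kappa+2\sigma+1)$, the regular solution is the Jacobi polynomial $P_j^{(2\kappa,2\sigma)}(1-2y)$. Then $\psi$ has $j$ zeros and decays at both ends. By Sturm comparison, it has more than $j$ zeros exactly when $ZR$ exceeds this value. Setting $n=j+\ell+1$, we find that the shell $n\ell$ is bound if and only if
$$2ZR>(n+\sigma_\ell)^2-c-\tfrac14=n^2+\ell(\ell+1)+2n\sigma_\ell . \tag{6}$$
The right-hand side is a function of the Casimir invariants of the undeformed chain $SO(4)\supset SO(3)$. It has the following consequences.

**Result A.** *The filling order of (4) is that of increasing $n+\sqrt{(\ell+\frac12)^2+c}$.*

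*(i) It is the Madelung order, for all shells and without ties, if and only if $0<c\le2$.*

*(ii) It begins with the eighteen shells of (2), in that order and without ties, if and only if $6<c<63/4$.*

*(iii) It begins with the shells $n\le M$ in hydrogenic order, without ties, if and only if $c>\frac14(M+1)M(M-1)(M-2)$.*

*(iv) A pair of shells satisfying (3) keeps its order for all $c$. Every other pair changes exactly once, from its Madelung order to its hydrogenic order.*

For (i), write $n+\sigma_\ell=n+\ell+\frac12+\eta_\ell$. The numbers $\eta_\ell=c/(\sigma_\ell+\ell+\frac12)$ decrease strictly to zero with $\ell$. Hence shells of equal $n+\ell$ are ranked by increasing $n$. Groups with different $n+\ell$ remain separated if and only if $\eta_0\le1$, that is, $c\le2$.

For (iv), compare $(n,\ell)$ with $(n+k,\ell')$, where $k\ge0$. Only the case $k\ge1$, $\ell>\ell'$ needs discussion. Put $D=\ell(\ell+1)-\ell'(\ell'+1)$. As $c$ grows, $\sigma_\ell-\sigma_{\ell'}=D/(\sigma_\ell+\sigma_{\ell'})$ decreases strictly from $\ell-\ell'$ to $0$. If $k\ge\ell-\ell'$, there is no crossing. Otherwise $(n,\ell)$ comes first exactly when
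$$c>\Big(\frac{D-k^2}{2k}\Big)^2-\big(\ell'+\tfrac12\big)^2 . \tag{7}$$
In particular, we have the following crossing values.

| Pair | $nf,\ (n+2)s$ | $nd,\ (n+1)s$ | $ng,\ (n+2)s$ | $nf,\ (n+1)p$ | $nf,\ (n+1)s$ |
|---|---|---|---|---|---|
| $c$ | $15/4$ | $6$ | $63/4$ | $18$ | $30$ |

For (ii), the only consecutive pairs of (2) not covered by (3) are $nd<(n+1)s$ and $(n+1)p<nf$. They hold exactly when $6<c<18$. Every shell absent from (2) is either $5g$ or follows $5g$ or $7s$ by (3). The one remaining condition is therefore $7s<5g$, that is, $c<63/4$. Finally, (iii) follows from (7) applied to $(n,n-1)$ and $(n+1,0)$ for $n\le M$. ∎

We now show that (3) governs the energy levels themselves in a large class of fields. Given a Fermi level $\mu$, put $\zeta(r)=r(\mu-V(r))$. We call $V$ *screened* if $\zeta$ is continuous on $[0,\infty)$ and, for some $r_0\in(0,\infty]$:

- $\zeta$ is positive, non-increasing and $C^1$ on $[0,r_0)$, and $C^2$ on $(0,r_0)$;
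- $\zeta\le0$ for $r\ge r_0$.

The spectrum below $\mu$ is then discrete, and we denote its levels by $E(n,\ell)$. The theorem of [10] states that if $\Delta V\le0$ for $r>0$, that is, if $\zeta$ is convex, then
$$E(n,\ell)\le E(n,\ell+1). \tag{8}$$
The next result limits how far screening can push a level of higher $\ell$ upwards.

**Result B.** *Let $V$ be screened and let $E(n',\ell')<\mu$. If*
$$n<n',\qquad n+\beta\ell\le n'+\beta\ell', \tag{9}$$
*then the shell $n\ell$ is bound and $E(n,\ell)<E(n',\ell')$, in each of the following cases.*

*(a) $\beta=1$, $\zeta$ is convex, and $\zeta^{-1/2}$ is convex on $[0,r_0)$. For $\ell>\ell'$ the convexity of $\zeta$ is not needed. The exponent $1/2$ cannot be replaced by a larger one.*

*(b) $\beta=\sqrt{32/7}-1=1.138\ldots$, and $V$ is the Thomas–Fermi potential of a neutral atom or positive ion, with any nuclear charge and any degree of ionization.*

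The proof rests on the following property of equation (5).

**Lemma.** *Let $W$ be continuous, positive and $C^2$ for $x<x_0$, and negative for $x>x_0$, with $W'/W\to1$ at $-\infty$. Suppose that $F=W^{-1/2}$ satisfies $F''\ge a^2F$ for $x<x_0$, where $0<a\le\frac12$. Then $\nu(\kappa+a)\ge\nu(\kappa)-1$. If $\psi_\kappa$ is bounded, then $\nu(\kappa+a)\ge\nu(\kappa)$.*

As in [10], we remove a node by a Darboux transformation. Here the transformation is taken with respect to the coupling constant rather than the energy, and it is controlled by a pair of coupled Riccati equations.

Write $\psi=\psi_\kappa$. Let $j=\nu(\kappa)$ if $\psi$ is bounded, and $j=\nu(\kappa)-1$ otherwise. We must show that $\nu(\kappa+a)\ge j$, and we may assume $j\ge1$.

First, we choose an interval. After the $j$th zero of $\psi$, the ratio $\psi'/\psi$ descends from $+\infty$. It must reach $-\kappa$ at some first point $x_1<x_0$. Otherwise the inequality $(\psi'/\psi)'>\kappa^2-(\psi'/\psi)^2$, valid for $x>x_0$, would show that $\psi$ has no further zero and grows exponentially. This contradicts the choice of $j$.

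Second, we choose the transformation function. For $0\le\lambda\le1$, let $\phi\sim e^{\kappa x}$ solve (5) with $\lambda W$ in place of $W$. Then $w=\phi'/\phi$ obeys
$$w'=\kappa^2-w^2-\lambda W . \tag{10}$$
For $\lambda=0$ we have $w=\kappa$. For $\lambda=1$, $w$ crosses $-\kappa$ before $x_1$. Fix the least $\lambda$ for which $w$ reaches $-\kappa$ on $(-\infty,x_1]$. By continuity $w\ge-\kappa$ on this interval. Since $w'<0$ wherever $w=-\kappa$, the contact occurs only at $x_1$. In particular, $0<\lambda<1$ and $\phi>0$.

Put $A=\kappa-w$ and $B=\kappa+w$. Then $B>0$ for $x<x_1$, $B(x_1)=0$, and
$$A=\frac{\lambda e^{-\kappa x}}{\phi}\int_{-\infty}^xW\phi\,e^{\kappa t}\,dt>0,\qquad A'=-B'=\lambda W-AB. \tag{11}$$
It follows that $A\sim\lambda W/(2\kappa+1)$ at $-\infty$.

We also have $A'>0$. Indeed, (10) gives $(\phi^2A')'=\lambda W'\phi^2$. Since $F$ is convex, $W'$ is positive at first and, once non-positive, remains so. Thus $\phi^2A'$ rises from $0$ and afterwards can only descend to its final value $\lambda W(x_1)\phi(x_1)^2$, which is positive.

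Third, we prove the central estimate. For $x<x_1$ put
$$m=\frac{F'}{F},\qquad U=\frac{F''}{F},\qquad X=\frac{(AF)'}{AF}=\frac{A'}A+m,\qquad Y=-\frac{(BF)'}{BF}=\frac{A'}B-m .$$
Then $X+Y>0$, and $Y\to+\infty$ at $x_1$. At $-\infty$,
$$X=\lambda W/A-B+m\to(2\kappa+1)-2\kappa-\tfrac12=\tfrac12 .$$
Differentiating $A'$ in (11), with $W'=-2mW$, gives
$$A''+2mA'=(A-B)A'-2mAB=AB(Y-X).$$
Since $X'+X^2=(AF)''/(AF)$ and $Y^2-Y'=(BF)''/(BF)$, we obtain
$$X'=U-X^2+B(Y-X),\qquad Y'=Y^2-U+A(Y-X). \tag{12}$$
We claim that
$$X\ge a,\qquad Y\ge a . \tag{13}$$

At a point where $X=Y<a$, the common value is positive, so (12) gives $X'>0>Y'$. Thus $X-Y$ changes sign there from negative to positive. We use this observation in each of the three ways in which (13) could fail at a point $\xi$.

- Suppose that $X<\min(a,Y)$ at $\xi$, and choose $b$ with $\max(X(\xi),0)<b<a$. On the largest interval $(\xi_1,\xi]$ where $X<Y$, we have $X'\ge a^2-X^2$. So $X$ cannot descend through $b$, and $X<b$ on the whole interval. Since $X\to\frac12\ge a$ at $-\infty$, the point $\xi_1$ is finite, and $X=Y<a$ there. But then $X>Y$ just after $\xi_1$, a contradiction.
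- Suppose that $Y<\min(a,X)$ at $\xi$, and choose $b$ with $\max(Y(\xi),0)<b<a$. On the largest interval $[\xi,\xi_2)$ where $Y<X$, we have $Y'\le Y^2-a^2$, so $Y$ stays below $b$. Hence $\xi_2<x_1$, and $X=Y<a$ at $\xi_2$. But then $X<Y$ just before $\xi_2$, a contradiction.
- If $X=Y<a$ at $\xi$, the first case occurs just before $\xi$.

This proves (13).

Fourth, we transform $\psi$. Put
$$\chi=F(\psi'-w\psi)=F\phi\,(\psi/\phi)' .$$
Equations (5) and (10) give
$$\chi'=(m-w)\chi-(1-\lambda)\psi/F,\qquad (\psi/F)'=(w-m)\psi/F+W\chi .$$
Eliminating $\psi$, and noting that $-2w'-2mw=AX+BY$, we find
$$\chi''=(\kappa^2+AX+BY+U-W)\chi . \tag{14}$$
By (13) and $A+B=2\kappa$, the coefficient of $\chi$ is at least $(\kappa+a)^2-W$.

By Rolle's theorem, $\chi$ vanishes between consecutive zeros of $\psi$. It also vanishes at $x_1$, so it has at least $j$ zeros in $(-\infty,x_1]$. It is not identically zero, and $\chi,\chi'\to0$ at $-\infty$ because $\psi'/\psi-w=O(W)$. Sturm comparison now gives a zero of $\psi_{\kappa+a}$ in each interval $(t,t']$, where $t<t'$ are consecutive zeros of $\chi$ and $-\infty$ is counted as a zero. Hence $\nu(\kappa+a)\ge j$. ∎

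We turn to Result B. For $\ell\le\ell'$, (8) gives $E(n,\ell)<E(n',\ell)\le E(n',\ell')$. So let $\ell>\ell'$ and put $E=E(n',\ell')$.

In (5) we have $W=2r\zeta_E$, where $\zeta_E=\zeta-(\mu-E)r$. This function changes sign exactly once, at a finite radius below $r_0$, and $W'/W\to1$ at $-\infty$. Suppose for the moment that $F''\ge a^2F$ with $a=1/(1+\beta)$. Put
$$\kappa=\ell'+\tfrac12,\qquad k=n'-n+\ell-\ell' .$$
Condition (9) gives $ka\ge\ell-\ell'$. The solution $\psi_\kappa$ is bounded and has $n'-\ell'-1$ zeros. Apply the Lemma $k$ times, using its second assertion the first time:
$$\nu(\ell+\tfrac12)\ge\nu(\kappa+ka)\ge(n'-\ell'-1)-(k-1)=n-\ell .$$
Thus at least $n-\ell$ levels of angular momentum $\ell$ lie strictly below $E$, which is the desired conclusion.

It remains to verify that $F''\ge a^2F$. Introduce
$$u=-\frac r\zeta\frac{d\zeta}{dr}\ge0,\qquad v=\frac{r^2}\zeta\frac{d^2\zeta}{dr^2},$$
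and define $u_E,v_E$ in the same way from $\zeta_E$. Primes still denote $d/dx$. From $u_E'=u_E+u_E^2-v_E$ and $F'/F=(u_E-1)/2$ we obtain
$$F''/F=\tfrac14\,(1+3u_E^2-2v_E). \tag{15}$$
Where $\zeta_E>0$, put $\theta=\zeta/\zeta_E\ge1$. Then $v_E=\theta v$ and $u_E\ge\theta u$. Hence any inequality $v\le b_1u+b_2u^2$ with $b_1,b_2\ge0$ passes from $(u,v)$ to $(u_E,v_E)$.

In case (a), the convexity of $\zeta^{-1/2}$ is the inequality $v\le\frac32u^2$. So (15) gives $F''/F\ge\frac14$, as required.

In case (b), the Thomas–Fermi equation [14] reads
$$\frac{d^2\zeta}{dr^2}=Cr^{-1/2}\max(\zeta,0)^{3/2},\qquad C=\frac{8\sqrt2}{3\pi},\qquad \zeta\le\zeta(0)=Z .$$
Thus $\zeta$ is convex and non-increasing, it cannot have a positive limit at infinity, and $V$ is screened.

We need Sommerfeld's bound [15]. The function $144/(C^2r^3)$ solves the same differential equation. The difference $\zeta-144/(C^2r^3)$ is negative near $0$, has no positive limit at infinity, and is convex wherever it is positive. It is therefore never positive. Equivalently, $v=Cr^{3/2}\zeta^{1/2}\le12$ on $(0,r_0)$.

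In scale-invariant variables, whose use goes back to Majorana (see [16]), the equation becomes
$$u'=u+u^2-v,\qquad v'=\tfrac12v(3-u).$$
Consider $G=v-\frac14u-\frac54u^2$, which vanishes identically for the Sommerfeld-type profile $(1+r^{3/4})^{-4}$. Substitution gives
$$G'=\tfrac1{16}u(3-u)+\tfrac14(7+8u)\,G . \tag{16}$$
Wherever $G>0$, the bound $v\le12$ forces $u<3$, and so $G'\ge\frac74G$. If $G$ were positive at one point, it would therefore remain positive, with $u<3$, and $\zeta$ could not vanish at a finite radius. Then $G$ would grow without bound, contradicting $G\le v\le12$. Hence $v\le\frac14u+\frac54u^2$, and (15) gives
$$F''/F\ge\tfrac14\big(1-\tfrac12u_E+\tfrac12u_E^2\big)\ge\tfrac7{32} .$$
This proves (b).

Finally, we show that the exponent in (a) is optimal. Take $\mu=0$ and $\zeta=Z(1+r)^{-1/\tau}$ with $\frac12<\tau<1$. Then $\zeta$ is convex, and $\zeta^{-\tau'}$ is convex for every $\tau'\ge\tau$. At $E=0$, the function $W$ has a single maximum $W_{\max}$, at which (15) gives
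$$-\frac{W''}{2W}=\omega^2,\qquad \omega^2=\frac{1-\tau}2<\frac14 .$$
Let $-\kappa_0^2<-\kappa_1^2<\cdots$ be the eigenvalues of $-d^2/dx^2-W$, so that $\nu(\kappa)$ counts the $\kappa_i$ exceeding $\kappa$. The low eigenvalues of a deep well with a unique non-degenerate minimum are asymptotically those of its harmonic approximation [17]. For fixed $i$ this gives
$$\kappa_i=\sqrt{W_{\max}}-(i+\tfrac12)\omega+o(1)\qquad(Z\to\infty).$$
Thus $\kappa_0-\kappa_2\to2\omega<1$. Since $\kappa_2$ is continuous in $Z$ and unbounded, there are $Z$ and $\ell$ with $\ell+\frac12<\kappa_2<\kappa_0<\ell+\frac32$. The shell $(\ell+3,\ell)$ is then bound while $(\ell+2,\ell+1)$ is not, and the conclusion of (a) fails. ∎

Case (a) covers the Yukawa and Hulthén potentials, whose screening functions are convex and log-concave. It also covers $\zeta=Z(1+r/R)^{-b}$ for every $b\ge2$. For all of these, at every coupling strength, the second half of the Madelung rule holds among the bound levels; for example,
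$$3d<4p<5s,\qquad 4f<5d<6p<7s .$$
The same is true of the model (4), for which $\zeta^{-1/2}$ is proportional to the convex function $(r+R)(1-r/r_0)^{-1/2}$.

In case (b) we have $7\beta<8$. Hence, below the Fermi level of any Thomas–Fermi atom or positive ion, $n<n'$ and $n+\ell<n'+\ell'$ imply $E(n,\ell)<E(n',\ell')$ whenever $\ell\le7$. The ties $n+\ell=n'+\ell'$ are not settled for this field. The semiclassical slope for circular orbits in the neutral atom corresponds to $\beta\approx0.938$ [8,16]. This suggests that $\beta=1$ is admissible there too, but we have not proved it.

To summarize, the potential (4) gives an exact building principle that passes from the full Madelung order, through the ionic series, to the hydrogenic order. All its crossings are given by (7). Result B shows that the ordering shared by these regimes does not depend on the solvability of the model. Both results concern one electron in a central field. The parameter $c$, like $q$ in [4], is not derived from the many-electron Hamiltonian, and the anomalous ground configurations of individual elements lie outside this description.
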